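\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\bx}{\mathbf x}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Lateral evolution and global Strichartz estimates]{Lateral evolution and global Strichartz estimates for variable coefficient wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the global Strichartz estimates of Metcalfe and Tataru for wave equations with time dependent, weakly asymptotically flat $C^2$ coefficients. All endpoints are included. A spatial coordinate serves as the evolution variable, and the resulting unitary flow has the sharp dispersive decay in each of two half spaces.
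\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For the flat wave operator $\Box=\p_t^2-\Delta$ in $\R\times\R^n$, $n\ge2$, energy conservation and the $t^{-\frac{n-1}2}$ decay of frequency localized waves lead to the Strichartz estimates \cite{Str,KT}
\[
\||D_x|^{-\rho_1}\nabla u\|_{L^{p_1}L^{q_1}}\lesssim\|\nabla u(0)\|_{L^2}+\||D_x|^{\rho_2}\Box u\|_{L^{p_2'}L^{q_2'}} .
\]
Here $\nabla=\nabla_{t,x}$, and each $(\rho_i,p_i,q_i)$ is a \emph{Strichartz pair}: $2\le p,q\le\infty$,
\[
\frac1p+\frac nq=\frac n2-\rho,\qquad \frac2p+\frac{n-1}q\le\frac{n-1}2,\qquad (n,p,q)\ne(3,2,\infty).
\]
The pair is \emph{sharp} if the middle relation is an equality.

Our subject is the corresponding bound for
\begin{equation}\label{eq}
Pu:=(D_\alpha a^{\alpha\beta}D_\beta+b^\alpha D_\alpha+c)u=f,\qquad u(0)=u_0,\quad u_t(0)=u_1 .
\end{equation}
The coefficients depend on $(t,x)$, and $a$ is real and symmetric. Greek indices run from $0$ to $n$, Latin ones from $1$ to $n$, and $D=-i\p$.

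On bounded time intervals the estimates were proved in \cite{MSS} for smooth coefficients, and by Smith \cite{Sm} and Tataru \cite{T2} for coefficients with two derivatives. Over long times even a small perturbation acts as a lens, and pointwise decay can fail. Metcalfe and Tataru \cite{MT} overcame this with an outgoing parametrix, following Tataru's work \cite{gS} on the Schr\"odinger equation. Their construction uses a time dependent FBI transform, kernel bounds from \cite{gS} for a degenerate parabolic equation in phase space, and an artificial damping. A separate Morawetz argument controls the errors. The same scheme underlies the recent work \cite{HH}.

The proof below uses none of these tools, nor the local theory. It rests on two observations.

First, for waves which travel roughly in the direction $e_1$ we take $r=x_1$ as the evolution variable. Since $|x|\ge|r|$, the derivatives of the coefficients then decay in ``time'', uniformly in the other variables. The localized energy estimate becomes conservation of the $L^2$ norm. Moreover, rays leaving a point with $r\ge0$ cannot refocus at larger $r$. The exact flow therefore disperses within each half space $\{\pm r\ge0\}$, and the theorem of Keel and Tao applies to it.

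Second, to prove this decay we propagate wave packets over geometrically growing intervals. By itself this loses a constant at each step. We remove the loss by tracking $\|\hat u\|_{L^\infty}$ as well. This norm has summable increments, and it controls all but a small fraction of the wave packet norm when the scale is enlarged.

To state the results, let
\[
A_j=\R\times\{2^j\le|x|\le2^{j+1}\},\qquad A_{<j}=\R\times\{|x|\le2^j\},
\]
and $M=\operatorname{diag}(-1,1,\dots,1)$. The hypotheses are those of \cite{MT}:
\begin{gather}
\sum_{j\in\mathbb Z}\sup_{A_j}\big(|a-M|+|x||\nabla a|+|x|^2|\nabla^2a|\big)\le\e,\label{ha}\\
\sum_{j\in\mathbb Z}\sup_{A_j}\big(|x||b|+|x|^2|\nabla b|\big)\le\e,\label{hb}\\
|s|\le1,\qquad |s|<\tfrac{n-1}2 .\label{hs}
\end{gather}
We call $c$ \emph{admissible} if $c=0$ or if one of the following holds:
\begin{equation}\label{hc}
\begin{aligned}
&n\ge3,\quad -1<s<0,&& \sup|x|^2|c|\le\e;\\
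&n\ge4,\quad s\in\{-1,0\},&& \textstyle\sum_j\sup_{A_j}|x|^4|c|^2\le\e .
\end{aligned}
\end{equation}
The localized energy norm at frequency $2^k$ and its dual are
\begin{align*}
\|v\|_{X_k}&=2^{k/2}\|v\|_{L^2(A_{<-k})}+\sup_{j\ge-k}2^{-j/2}\|v\|_{L^2(A_j)},\\
\|f\|_{X_k'}&=2^{-k/2}\|f\|_{L^2(A_{<-k})}+\sum_{j\ge-k}2^{j/2}\|f\|_{L^2(A_j)} .
\end{align*}
Let $S_k$ be the spatial Littlewood--Paley projections. Given two Strichartz pairs, set
\begin{align*}
\|v\|_{X^s}^2&=\sum_k2^{2sk}\|S_kv\|_{X_k}^2,&\|v\|_{\cZ}^2&=\sum_k2^{2(s-\rho_1)k}\|S_kv\|_{L^{p_1}L^{q_1}}^2,\\
\|f\|_{Y^s}^2&=\sum_k2^{2sk}\|S_kf\|_{X_k'}^2,&\|f\|_{\cN}^2&=\sum_k2^{2(s+\rho_2)k}\|S_kf\|_{L^{p_2'}L^{q_2'}}^2 .
\end{align*}

\begin{theorem}\label{main}
Assume \eqref{ha}--\eqref{hs}, with $c$ admissible and $\e\le\e_0(n,s)$. For $\nabla u(0)\in\dot H^s$ and $f\in\cN+Y^s$, the problem \eqref{eq} has a unique solution with $\nabla u\in L^\infty\dot H^s\cap X^s$, and
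\begin{equation}\label{est}
\|\nabla u\|_{\cZ\cap L^\infty\dot H^s\cap X^s}\lesssim\|\nabla u(0)\|_{\dot H^s}+\|f\|_{\cN+Y^s}.
\end{equation}
\end{theorem}

For finite $q_1,q_2$, the Littlewood--Paley and Minkowski inequalities give
\[
\||D_x|^{s-\rho_1}v\|_{L^{p_1}L^{q_1}}\lesssim\|v\|_{\cZ},\qquad \|f\|_{\cN}\lesssim\||D_x|^{s+\rho_2}f\|_{L^{p_2'}L^{q_2'}} .
\]
Thus \eqref{est} is the main estimate \cite[Theorem 6]{MT}. For $q=\infty$ it gives the Besov form asserted there. It also contains the localized energy estimates \cite[Theorem 4, Corollary 5]{MT}.

The conditional result \cite[Theorem 7]{MT} for large perturbations follows by localization. Write
\[
\|u\|_{\tilde X^{s+1}}=\|u\|_{X^{s+1}}+\||x|^{-\frac32-s}u\|_{L^2},
\]
omitting the last term if $s=-1$.

\begin{theorem}\label{large}
Assume \eqref{ha}--\eqref{hs}, with $c$ admissible and $\e$ finite. Let $P$ be uniformly hyperbolic: $a$ has signature $(n,1)$, $-a^{00}\gtrsim1$ and $|\det a|\gtrsim1$.

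a) With constants depending on $P$,
\begin{equation}\label{cond}
\|\nabla u\|_{\cZ}\lesssim\|\nabla u\|_{L^\infty\dot H^s\cap X^s}+\|Pu\|_{\cN+Y^s},
\end{equation}
and there is a linear operator $K$ such that
\begin{equation}\label{par}
\|\nabla Kf\|_{\cZ\cap L^\infty\dot H^s\cap X^s}+\|Kf\|_{\tilde X^{s+1}}+\|PKf-f\|_{Y^s}\lesssim\|f\|_{\cN}.
\end{equation}

b) Suppose also that \eqref{eq} is uniquely solvable for $f\in Y^s$, with
$\|\nabla u\|_{L^\infty\dot H^s\cap X^s}\lesssim\|\nabla u(0)\|_{\dot H^s}+\|f\|_{Y^s}$. Then \eqref{est} holds.
\end{theorem}

Several ingredients come from earlier work. The passage from dyadic weighted spaces to $L^1_{x_1}L^2$ and $L^\infty_{x_1}L^2$ by factoring the symbol is due to Agmon and H\"ormander \cite{AH}; see \cite[Chapter XXX]{H} for long range perturbations and \cite{KPV} for dispersive equations. The one scale wave packet bound, Lemma~\ref{packet}, is from \cite{KoT,Tps} and is reproved here. The idea of letting the packet scale grow with time is from \cite{gS}, whose long time kernel bound is the closest precedent for Theorem~\ref{disp}. Propagating $\|\hat u\|_{L^\infty}$ alongside a stronger norm is familiar from modified scattering \cite{HN,KP,IT}; see \cite{OPT} for a related method with variable coefficients. Our two norms satisfy an inequality of Lasota--Yorke type \cite{LY}. The proof of Theorem~\ref{large} combines the gluing method of \cite{SS,Bu} with a variant of the correction at $x=0$ used in \cite{MT}.

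After fixing notations, we reduce Theorem~\ref{main} to frequency one in Sections~\ref{s:prod} and~\ref{s:red}. In Sections~\ref{s:lat} and~\ref{s:fac} we derive the frequency one estimate from the dispersive bound, Theorem~\ref{disp}. That bound is proved in Sections~\ref{s:wp} and~\ref{s:disp}. Section~\ref{s:large} deduces Theorem~\ref{large}.

\section{Notations}

We write $\bx=(t,x)$ and $\la x\ra=(1+|x|^2)^{1/2}$. Fix a smooth partition $1=\sum_j\chi_j$, where $\chi_j(x)=\chi_0(2^{-j}x)$ is radial and supported in $2^{j-1}\le|x|\le2^{j+1}$. Let $S_k=\chi_k(D_x)$.

The spaces above consist of the distributions $v=\sum S_kv$ with finite norm. The norms of $X^s$ and $Y^{-s}$ are dual up to constants. If $c\ne0$, the solution is normalized by $u=\sum S_ku$. Throughout, $s$ satisfies \eqref{hs}. By Bernstein's inequality we may assume that both pairs are sharp, and then $0\le\rho_i<1$.

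Apart from elementary Fourier analysis we use two results. One is the Calder\'on--Vaillancourt theorem \cite[Theorem 4.23]{Z}: the Weyl quantization of a symbol with bounded derivatives of all orders $\ge0$ is bounded on $L^2$, with norm controlled by finitely many of these bounds.

The other is the theorem of Keel and Tao \cite[Theorem 1.2]{KT}. Let $V(t)$ be uniformly bounded operators from a Hilbert space into $L^2$ of a measure space, with
\[
\|V(t)V(t')^*\|_{L^1\to L^\infty}\lesssim\la t-t'\ra^{-\frac{n-1}2}.
\]
Then for any two Strichartz pairs
\begin{equation}\label{kt}
\|Vw\|_{L^{p_1}L^{q_1}}\lesssim\|w\|,\quad
\Big\|\int_{t'<t}V(t)V(t')^*g(t')\,dt'\Big\|_{L^{p_1}L^{q_1}}\lesssim\|g\|_{L^{p_2'}L^{q_2'}} .
\end{equation}

\section{Products and commutators}\label{s:prod}

The conditions \eqref{ha} and \eqref{hb} are scale invariant and summable over annuli. Estimates which are linear in the coefficients therefore reduce to a single annulus, where $X^s$ and $Y^s$ are ordinary Sobolev spaces.

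\begin{lemma}\label{local}
a) Let $\mathcal A\subset\R^n\setminus\{0\}$ be compact. If $w$ is supported in $\R\times\mathcal A$ and $\zeta\in C_c^\infty(\R^n\setminus\{0\})$, then
\[
\|w\|_{X^s\cap Y^s}\lesssim\|w\|_{L^2H^s},\qquad\|\zeta v\|_{L^2H^s}\lesssim\|v\|_{X^s+Y^s}.
\]
Also, uniformly for $\varphi$ in a bounded subset of $\mathcal S(\R^n)$,
\begin{equation}\label{test}
\Big\|\int v\varphi\,dx\Big\|_{L^2_t}\lesssim\|v\|_{X^s}.
\end{equation}

b) The sequence $2^{-(\frac12+\sigma)j}\|v\|_{L^2(A_j)}$ has norm $O(\|v\|_{X^\sigma})$ in $\ell^2$ if $0<\sigma<\frac{n-1}2$, and in $\ell^\infty$ if $\sigma=0$.
\end{lemma}

\begin{proof}
a) Testing $w(t)$ against the kernel of $S_k$ gives, for every $N$,
\begin{equation}\label{tails}
|S_kw(t,x)|\lesssim\|w(t)\|_{H^s}
\begin{cases}2^{nk}\la2^kx\ra^{-N},&k<0,\\ 2^{-Nk}\la x\ra^{-N},&k\ge0,\ \operatorname{dist}(x,\mathcal A)\gtrsim1.\end{cases}
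\end{equation}
Hence $\|S_kw\|_{X_k\cap X_k'}$ is controlled by $2^{\frac{n-1}2k}\|w\|_{L^2H^s}$ for $k<0$, and by $\|S_kw\|_{L^2}+2^{-2k}\|w\|_{L^2H^s}$ for $k\ge0$. Summing gives the first bound, and the second is its dual. For a Schwartz function $\varphi$ the decay in \eqref{tails} holds at all $x$. Thus $\|\theta(t)\varphi(x)\|_{Y^{-s}}\lesssim\|\theta\|_{L^2}$, which is dual to \eqref{test}.

b) The case $\sigma=0$ follows from (a) by scaling. If $w$ has spatial frequencies $O(2^k)$, it is reproduced by a Schwartz kernel at scale $2^{-k}$, so
\begin{equation}\label{bern}
\sup_{|x|\le2^{-k}}\|w(\cdot,x)\|_{L^2_t}\lesssim2^{\frac{n-1}2k}\|w\|_{X_k}.
\end{equation}
Therefore $2^{-j/2}\|S_kv\|_{L^2(A_j)}\lesssim\min(1,2^{j+k})^{\frac{n-1}2}\|S_kv\|_{X_k}$. Young's inequality for sequences completes the proof.
\end{proof}

\begin{proposition}\label{prod}
Let $h$ obey the bound \eqref{ha} on $a-M$, let $b$ obey \eqref{hb}, and let $c$ be admissible. Set $h_{(k)}=\sum_{j\ge-k}\chi_jh$. Then multiplication by $h$ is bounded on $X^s$, $Y^s$, $\cN$ and $\dot H^s$, and
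\begin{gather}
\|bv\|_{Y^s}\lesssim\e\|v\|_{X^s},\qquad\|cu\|_{Y^s}\lesssim(\e+\e^{\frac12})\|\nabla u\|_{X^s},\label{lot}\\
\sum_k2^{2sk}\|S_k\p_i(hv)-h_{(k)}\p_iS_kv\|_{X_k'}^2\lesssim\e^2\|v\|_{X^s}^2 .\label{com}
\end{gather}
\end{proposition}

\begin{proof}
For $cu$, pair with $w\in X^{-s}$ and use Cauchy--Schwarz on each $A_j$. Then apply \eqref{hc} and Lemma~\ref{local}(b), with $\sigma=s+1$ for $u$ and $\sigma=-s$ for $w$.

For the other claims we split $h=\sum\chi_jh$, $b=\sum\chi_jb$ and rescale each term. We may thus assume that $\e=1$ and that $h,b$ are supported in $\frac12\le|x|\le2$. Bounded Lipschitz functions multiply $H^s$ for $|s|\le1$. So Lemma~\ref{local}(a) gives the bound for $b$, and the bounds for $h$ on $X^s$ and $Y^s$.

Next, $\|S_mh(t)\|_{L^{n/\theta}}\lesssim2^{-\theta m}$ for all $m$ and $0\le\theta\le2$. If $|k-l|\ge3$, only frequencies of $h$ comparable to $2^{\max(k,l)}$ contribute to $S_k(hS_lf)$. By the H\"older and Bernstein inequalities, at each time
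\[
\|S_k(hS_lf)\|_{L^{q'}}\lesssim\|S_lf\|_{L^{q'}}
\begin{cases}2^{-(k-l)\min(2,n/q')},&k\ge l,\\ 2^{-(l-k)\min(2,n/q)},&k\le l.\end{cases}
\]
For a sharp pair we have $|s+\rho|<2$. We also have $-\frac nq<s+\rho<\frac n{q'}$, because $|s|<\frac n2-\frac1p$. This gives the bound on $\cN$ and, with $q=2$, the bound on $\dot H^s$.

In \eqref{com} the terms with $k<0$ have $h_{(k)}=0$ and are controlled by $\|hv\|_{Y^s}^2$. For $k\ge0$ we must bound $[T_k,h]v$, where $T_k=S_k\p_i$. Take $\zeta$ as in Lemma~\ref{local}, equal to $1$ near the support of $h$. By \eqref{test}, the term $[T_k,h](1-\zeta)v=-hT_k(1-\zeta)v$ has norm $O(2^{-2k}\|v\|_{X^s})$. In view of Lemma~\ref{local}(a) and \eqref{tails}, it remains to prove the fixed time bound
\begin{equation}\label{com0}
\sum_{k\ge0}2^{2sk}\|[T_k,h]v\|_{L^2}^2\lesssim\|v\|_{H^s}^2,\qquad|s|\le1 .
\end{equation}
For $m\in C_c^\infty(\R^n\setminus\{0\})$, Taylor's formula for $h$ gives
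\[
2^k[m(2^{-k}D),h]w=-i\nabla_xh\cdot(\nabla m)(2^{-k}D)w+O_{L^2}(2^{-k}\|w\|_{L^2}).
\]
The right side is square summable in $k\ge0$, which proves \eqref{com0} for $s=0$. The cases $s=1$ and $s=-1$ follow in the same way from
\begin{align*}
[T_k,h]v&=[S_k,h]\p_iv+S_k((\p_ih)v),\\
[T_k,h]\p_lw&=[T_k\p_l,h]w-T_k((\p_lh)w),
\end{align*}
writing $v\in H^{-1}$ as $w_0+\p_lw_l$ with $w_0,w_l\in L^2$. Interpolation gives the rest.
\end{proof}

\section{The reduction to frequency one}\label{s:red}

Let $\gamma=-1/a^{00}$. By the Leibniz rule,
\begin{equation}\label{L}
\gamma P=L+\tilde b^\alpha\p_\alpha+\gamma c,\qquad L=\Box+\p_ih^{i\beta}\p_\beta,
\end{equation}
where $h^{i0}=-2\gamma a^{i0}$ and $h^{ij}=\delta^{ij}-\gamma a^{ij}$. Proposition~\ref{prod} applies to $h$, $\gamma^{\pm1}-1$, $\tilde b$ and $\gamma c$, with $\e$ replaced by $C\e$. In particular multiplication by $\gamma$ is an isomorphism of $\cN$ and of $Y^s$. We may therefore replace $P$ by $\gamma P$.

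At frequency $2^k$ we use $L_{(k)}=\Box+h_{(k)}^{i\beta}\p_i\p_\beta$. After rescaling to $k=0$ its coefficients, still called $h$, satisfy
\begin{equation}\label{h0}
|h|\lesssim\e,\qquad|\nabla h|+\la x\ra|\nabla^2h|\lesssim\mu(|x|),
\end{equation}
where
\[
\mu(r)=\sum_{j\ge0}\e_j2^{-j}(1+2^{-j}|r|)^{-2},\qquad \e_j\ge0,\quad\sum\e_j\lesssim\e .
\]
The function $\mu$ decreases in $|r|$, and $\mu(r')\lesssim\la r-r'\ra^2\mu(r)$. Also
\begin{equation}\label{mu}
\la r\ra\mu(r)+\int_\R\mu\lesssim\e,\qquad\|\mu(|x|)v\|_{X_0'}\lesssim\e\|v\|_{X_0}.
\end{equation}
Define
\[
\|v\|_B=\|v\|_{X_0}+\|v\|_{L^\infty L^2}+\kappa\sum_{i=1,2}\|v\|_{L^{p_i}L^{q_i}} .
\]
Let $B'=X_0'+L^1L^2+\sum_iL^{p_i'}L^{q_i'}$, with the weight $\kappa^{-1}$ on the last two norms. The number $\kappa\in(0,1]$ is chosen in Proposition~\ref{lateral}. Its only purpose is to make $\e_0$ independent of the pairs.

\begin{proposition}\label{one}
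Assume \eqref{h0} with $\e\le\e_0(n)$. Let $u$ be defined for $0\le t\le T$, with spatial frequencies in $\frac12\le|\xi|\le2$ and $\nabla u\in L^\infty L^2$. Then, with a constant depending only on $n$,
\[
\|\nabla u\|_B\lesssim\|\nabla u(0)\|_{L^2}+\|L_{(0)}u\|_{B'} .
\]
\end{proposition}

We postpone the proof to Section~\ref{s:fac}.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $u$ be a solution with $\nabla u\in L^\infty\dot H^s\cap X^s$ on a time interval containing $0$. By \eqref{lot} and \eqref{com},
\[
L_{(k)}S_ku=S_k(\gamma f)+e_k,\qquad\sum_k2^{2sk}\|e_k\|_{X_k'}^2\lesssim\e\|\nabla u\|_{X^s}^2 .
\]
Apply the rescaled Proposition~\ref{one} to each $S_ku$ in both time directions. Multiply by $2^{sk}$ and take the $\ell^2$ sum. The term $C(n,s)\e^{1/2}\|\nabla u\|_{X^s}$ is absorbed on the left. This gives \eqref{est}, and hence uniqueness.

For existence, keep finitely many dyadic pieces of $h$, $\tilde b$, $\gamma c$ and mollify them. This preserves the hypotheses up to a constant. Approximate the data and $\gamma f$ by test functions. On bounded time intervals the resulting smooth solutions have compact support, so they satisfy \eqref{est} uniformly. Take a weak limit. The mollified coefficients converge strongly away from $x=0$, in $H^1_{loc}$ for $h,\tilde b$ and in $L^2_{loc}$ for $\gamma c$. By the proof of Proposition~\ref{prod}, the pieces with large $|j|$ contribute uniformly little against a fixed test function. Thus the limit solves the Cauchy problem.
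\end{proof}

\section{A lateral evolution and Strichartz estimates}\label{s:lat}

Write $r=x_1$ and $y=(t,x')\in\R^n$, with dual variable $\eta=(\tau,\xi')$. Fix $\tau_*$ with $\frac14\le|\tau_*|\le4$, and let $\Omega$ be the open ball of radius $\frac1{20}$ about $(\tau_*,0)$. Let $\psi\in C_c^\infty(\Omega)$ be real and equal to $1$ on the concentric ball of half the radius. Let $\omega_0\in C_c^\infty(\R^n)$ be real and equal to $\tau\sqrt{1-|\xi'|^2/\tau^2}$ in $\Omega$. Then
\begin{equation}\label{curv}
\p_\tau\omega_0\ge1\quad\text{and}\quad\p_{\xi'}^2\omega_0\text{ is definite}\qquad\text{in }\overline\Omega .
\end{equation}

Given $\Lambda\ge4$, put $\lambda(r)=\Lambda(1+|r|)$. We consider continuous real symbols $\omega(r,y,\eta)$, supported in $|\eta|\le5$, such that for all $\beta$
\begin{gather}
|\p_\eta^\beta(\omega-\omega_0)|\le C_\beta\delta,\label{w1}\\
|\p_y\p_\eta^\beta\omega|+\lambda(r)|\p_y^2\p_\eta^\beta\omega|\le C_\beta\nu(r),\qquad\int_\R\nu\le\delta,\label{w2}\\
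\omega(r,\cdot,\eta)\text{ has Fourier support in }\{|\theta|\le\tfrac12\lambda(r)^{-\frac12}\}.\label{w3}
\end{gather}
The Weyl operator $\omega^w$ has the rapidly decreasing kernel $\check\omega(r,\frac{y+y'}2,y-y')$, where the inverse Fourier transform is taken in $\eta$. It is bounded and self-adjoint on $L^2_y$, and bounded on polynomially weighted Sobolev spaces. So $D_r+\omega^w$ has a unitary propagator $U(r,r_0)$ which preserves $\mathcal S$.

For $\bx=(r,y)$ and $\bx_0=(r_0,y_0)$, let $G(\bx,\bx_0)$ be the kernel of $\psi(D_y)U(r,r_0)\psi(D_y)$. The central estimate of the paper is the following.

\begin{theorem}\label{disp}
There are $\Lambda$ and $\delta>0$, depending only on $n$, $\omega_0$ and the $C_\beta$, such that \eqref{w1}--\eqref{w3} imply, whenever $rr_0\ge0$,
\begin{align}
|G(\bx,\bx_0)|&\lesssim\la\bx-\bx_0\ra^{-\frac{n-1}2},\label{G1}\\
|G(\bx,\bx_0)|&\lesssim\la\bx-\bx_0\ra^{-n-2}\qquad\text{if }(t-t_0)(r-r_0)\le0 .\label{G2}
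\end{align}
\end{theorem}

We fix these $\Lambda,\delta$ and first draw the consequences. The norms $L^pL^q$ still refer to the variables $(t,x)$.

\begin{proposition}\label{lateral}
Let $v=\psi(D_y)v\in H^1(\R^{1+n})$ solve $(D_r+\omega^w)v=\psi(D_y)g+g_1$. Then
\[
\|v\|_B+\|v\|_{L^\infty_rL^2_y}\lesssim\|g\|_{B'}+\|g_1\|_{L^1_rL^2_y}.
\]
For small enough $\kappa$, the constant is independent of the pairs.
\end{proposition}

\begin{proof}
Let $(Ww)(r)=\psi(D_y)U(r,0)w$, so that $WW^*$ has kernel $G$. Let $V_\pm(t)w$ be the restriction of $Ww$ to $\{t\}\times\{\pm x_1>0\}$. By \eqref{G2} with $t=t_0$ and Schur's test, $V_\pm(t)V_\pm(t)^*$ is uniformly bounded on $L^2$. Hence so is $V_\pm(t)$. By \eqref{G1} the Keel--Tao theorem applies to $V_\pm$. In particular, for every Strichartz pair,
\begin{equation}\label{W}
W:L^2\to L^pL^q,\qquad W^*:L^{p'}L^{q'}\to L^2 .
\end{equation}

We claim that the kernel $1_{r>r_0}G$ maps $L^{\tilde p'}L^{\tilde q'}$ to $L^pL^q$ for any two pairs. If $r$ and $r_0$ have opposite signs, the cutoff is constant and \eqref{W} suffices. If they have the same sign, \eqref{kt} bounds the kernel $1_{t>t_0}G$. By \eqref{G2} the difference of the two kernels is $O(\la\bx-\bx_0\ra^{-n-2})$, so Young's inequality proves the claim.

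For $r>r_1$, Duhamel's formula reads
\[
v(r)=\psi(D_y)U(r,r_1)v(r_1)+i\int_{r_1}^r\psi(D_y)U(r,r_0)\big(\psi(D_y)g+g_1\big)(r_0)\,dr_0 .
\]
A component of $g$ in $L^{\tilde p'}L^{\tilde q'}$ is estimated in $L^pL^q$ by the claim, and in $L^\infty_rL^2_y$ by the bound for $W^*$. A source in $L^1_rL^2_y$ is estimated in both norms by Minkowski's inequality, \eqref{W} and unitarity. By Cauchy--Schwarz in $r$,
\[
X_0'\subset L^1_rL^2_y,\qquad L^\infty_rL^2_y\subset X_0 .
\]
Finally let $r_1\to-\infty$, so that $\|v(r_1)\|_{L^2}\to0$. Every constant which depends on $(p_i,q_i)$ is multiplied by $\kappa$ or $\kappa^2$, which gives the last statement.
\end{proof}

\section{The factorization of the wave operator}\label{s:fac}

Here we prove Proposition~\ref{one}. Call an operator \emph{regular} if its kernel is $O(\la\bx-\bx'\ra^{-N})$ for every $N$. Regular operators are bounded on $X_0$, $B$ and $B'$, and from $B'$ to $B$, uniformly in the pairs and in $\kappa$. This follows from Young's inequality, the inclusions $X_0'\subset L^2\subset X_0$, and the fact that translation by $\bx$ has norm $O(\la x\ra^{1/2})$ on $X_0$ and $X_0'$. Similarly, $\p_i$ is bounded in $X_0$ and $B$ on functions of bounded spatial frequency.

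We may assume $L_{(0)}u\in B'$. As $u$ is frequency localized, Bernstein's inequality then gives $\Box u\in L^1L^2$ on $[0,T]$. This justifies the computations below.

\medskip
\noindent\textbf{Step 1: Removing the Cauchy data.} Differentiate the energy
\[
\int|u_t|^2+(\delta^{ij}-h^{ij})\p_iu\,\overline{\p_ju}\,dx .
\]
By \eqref{h0} and \eqref{mu},
\[
\|\nabla u(T)\|_{L^2}^2\lesssim\|\nabla u(0)\|_{L^2}^2+\|L_{(0)}u\|_{B'}\|\nabla u\|_B+\e\|\nabla u\|_B^2 .
\]
Extend $u$ to $t<0$ as $u(0)+tu_t(0)$ times a fixed cutoff, and likewise to $t>T$. This adds a source of size $O(\|\nabla u(0)\|_{L^2}+\|\nabla u(T)\|_{L^2})$ in $L^1L^2$. It therefore suffices to show, for $u$ with compact support in time, that
\begin{equation}\label{whole}
\|\nabla u\|_B\lesssim\|L_{(0)}u\|_{B'}+\e\|\nabla u\|_B .
\end{equation}

\medskip
\noindent\textbf{Step 2: The elliptic region.} Let $\Sigma=\{\frac14\le|\xi|=|\tau|\le4\}$. Choose finitely many cutoffs $\pi_l(\tau,\xi)$ with sum $1$ near $\Sigma$, each supported in a ball of radius $\frac1{40}$ centered on $\Sigma$. Let $\tilde\chi(\xi)$ be supported in $\frac14\le|\xi|\le4$ and equal to $1$ for $\frac12\le|\xi|\le2$. The multiplier
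\[
\frac{i(\tau,\xi)}{|\xi|^2-\tau^2}\Big(1-\sum\pi_l\Big)\tilde\chi(\xi)
\]
is regular. Indeed, apart from the term $-i\tau(1+\tau^2)^{-1}\tilde\chi(\xi)$, whose kernel is explicit, all its derivatives are integrable. We apply it to $\Box u=L_{(0)}u-h^{i\beta}\p_i\p_\beta u$, measuring the first term in $B'$ and the second in $B$. This bounds $\nabla(1-\sum\pi_l(D))u$ by the right side of \eqref{whole}.

\medskip
\noindent\textbf{Step 3: Near the cone.} It remains to bound $v=\pi(D)u$ in $B$, where $\pi$ is one of the $\pi_l$. After a rotation in $x$, the center of its ball is $(\tau_*,-\tau_*e_1)$.

The symbol $\ell$ of $L_{(0)}$ is quadratic in $\xi_1$. For $\eta$ near $\overline\Omega$ it has two separated real roots, which are smooth functions of $(h,\eta)$. Let $-\omega_1$ be the root near $-\tau\sqrt{1-|\xi'|^2/\tau^2}$. Multiply $\omega_1$ by a cutoff in $\eta$ equal to $1$ on $\Omega$, and take for $\omega_0$ its value at $h=0$. Since $\mu(|x|)\le\mu(r)$, the bounds \eqref{h0} and \eqref{mu} give
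\begin{equation}\label{root}
|\p_\eta^\beta(\omega_1-\omega_0)|\lesssim\e,\qquad|\p_y\p_\eta^\beta\omega_1|+\la r\ra|\p_y^2\p_\eta^\beta\omega_1|\lesssim\mu(r).
\end{equation}

The symbol $e=\pi(\xi_1+\omega_1)/\ell$ is smooth and compactly supported in $(\tau,\xi)$, uniformly in $\bx$. So its left quantization $E$ is regular. The operator $E\Box+h^{i\beta}E\p_i\p_\beta$ has left symbol exactly $e\ell$. Hence
\[
(D_r+\omega_1(\bx,D_y))v=EL_{(0)}u-[E,h^{i\beta}]\p_i\p_\beta u=:g .
\]
By \eqref{h0} the commutator is $\mu(|x|)$ times a regular operator. Thus \eqref{mu} gives
\[
\|g\|_{B'}\lesssim\|L_{(0)}u\|_{B'}+\e\|\nabla u\|_{X_0}.
\]

Fix a real even $\phi\in C_c^\infty(\{|\theta|<2\})$ which equals $1$ for $|\theta|\le1$, and mollify:
\[
\omega=\phi(4\lambda(r)^{\frac12}D_y)\,\omega_1 .
\]
If $\Lambda\e\ll\delta$, then \eqref{w1}--\eqref{w3} hold with $\nu=\Lambda\mu$ and with $C_\beta$ independent of $\Lambda$. As $\check\phi$ is even, Taylor's formula and \eqref{root} give $|\p_\eta^\beta(\omega-\omega_1)|\lesssim\Lambda\mu(r)$. Since $v=\psi(D_y)v$, we have $(D_r+\omega^w)v=\psi(D_y)g+g_1$ with
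\[
g_1=(\omega^w-\omega_1(\bx,D_y))v+[\omega_1(\bx,D_y),\psi(D_y)]v .
\]
At fixed $r$ both operators here have kernels $O(\Lambda\mu(r)\la y-y'\ra^{-n-1})$. Hence
\[
\|g_1\|_{L^1_rL^2_y}\lesssim\Lambda\e\|v\|_{L^\infty_rL^2_y}.
\]
We apply Proposition~\ref{lateral} and absorb this term. This proves \eqref{whole}, and with it Proposition~\ref{one}.\qed

\section{Rays and wave packets}\label{s:wp}

Assume \eqref{w1}--\eqref{w3} with $\delta$ small. \emph{Until $\Lambda$ is chosen in Section~\ref{s:disp}, all constants are independent of it.} A ray is a solution $z(r)=(y(r),\eta(r))$ of
\[
\dot y=\omega_\eta,\qquad\dot\eta=-\omega_y .
\]
The first lemma describes the rays from one point. It is the reason for working in a half space.

\begin{lemma}\label{rays}
Let $0\le r_0\le r$ and $y_0\in\R^n$. At time $r$, the rays with $y(r_0)=y_0$ fill a graph $\Gamma_r=\{(F_r(\eta),\eta):\eta\in\R^n\}$, where
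\begin{align*}
F_r(\eta)&=y_0+(r-r_0)\big(\p_\eta\omega_0(\eta)+O(\delta)\big),\\
\p_\eta F_r(\eta)&=(r-r_0)\big(\p_\eta^2\omega_0(\eta)+O(\delta)\big).
\end{align*}
\end{lemma}

\begin{proof}
By \eqref{w2}, $\eta$ varies by $O(\delta)$ along a ray. The derivatives $J,H$ of $y(r),\eta(r)$ with respect to $\eta(r_0)$ solve
\[
\dot J=\omega_{\eta y}J+\omega_{\eta\eta}H,\qquad\dot H=-\omega_{yy}J-\omega_{y\eta}H,
\]
with $J(r_0)=0$ and $H(r_0)=I$. The first equation gives $|J(r)|\lesssim(r-r_0)\sup_{[r_0,r]}|H|$. Since $r-r_0\le\lambda(r)$, the second then gives $|\dot H|\lesssim\nu\sup_{[r_0,r]}|H|$. Hence $H=I+O(\delta)$, and $\eta(r_0)\mapsto\eta(r)$ is a diffeomorphism of $\R^n$. Now integrate the equations for $y$ and $J$, using \eqref{w1}.
\end{proof}

For a scale $R\ge1$ and $z=(y,\eta)$, put $|z|_R=R^{-\frac12}|y|+R^{\frac12}|\eta|$. With $\phi$ as in Section~\ref{s:fac}, define
\[
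\Phi^R_\eta=\phi(R^{\frac12}(D_y-\eta)),\qquad\phi_z(y')=R^{-\frac n4}e^{i\eta\cdot(y'-y)}\check\phi(R^{-\frac12}(y'-y)).
\]
A direct computation and Plancherel's theorem give
\begin{equation}\label{frame}
\la u,\phi_z\ra=R^{\frac n4}\Phi^R_\eta u(y),\qquad u=c_\phi\int\la u,\phi_z\ra\phi_z\,dz .
\end{equation}

\begin{lemma}\label{packet}
Suppose that $0\le r_2-r_1\le R$ and that $R\le\lambda$ on $[r_1,r_2]$. Then the flow map $\Theta:z(r_1)\mapsto z(r_2)$ preserves volume and is uniformly bi-Lipschitz for $|\cdot|_R$. For every $N$,
\[
|\la U(r_2,r_1)\phi_z,\phi_{z'}\ra|\lesssim_N(1+|z'-\Theta z|_R)^{-N}.
\]
\end{lemma}

\begin{proof}
By \eqref{w2}, \eqref{w3} and Bernstein's inequality, $|\p_y^\alpha\p_\eta^\beta\omega|\lesssim\nu R^{-|\alpha|/2}$ for $|\alpha|\ge2$. Rescale $y$ so that the packets have unit scale. The symbol becomes $\omega(r,R^{1/2}y,R^{-1/2}\eta)$, and all its derivatives in $(y,\eta)$ of order at least two are $O(\nu_1)$. Here $\nu_1=R^{-1}+\nu$ has integral at most $2$ over $[r_1,r_2]$. The claims on $\Theta$ follow from Liouville's theorem and Gronwall's inequality.

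Translate the solution in phase space by $-z(r)$, where $z(r_1)=z$, and remove a scalar phase. The result $w$ solves
\[
(D_r+\tilde\omega^w)w=0,\qquad w(r_1)=\check\phi .
\]
Here $\tilde\omega$ is the rescaled symbol, recentered at $z(r)$, minus its first order Taylor polynomial.

Let $Q_1,\dots,Q_{2n}$ be the operators $y_i,D_{y_i}$. Commuting a Weyl operator with $Q_i$ differentiates its symbol once. Derivatives of $\tilde\omega$ of order at least two give operators of norm $O(\nu_1)$, by Calder\'on--Vaillancourt. A first derivative vanishes at the origin, so it has the form $\sum z_i\sigma_i(z)$, where the $\sigma_i$ and all their derivatives are $O(\nu_1)$. Its quantization is $\sum\sigma_i^wQ_i+\sigma_0^w$, with $\sigma_0$ of the same kind. As $\tilde\omega^w$ is symmetric,
\[
\frac d{dr}\sum_{|\alpha|\le N}\|Q^\alpha w\|_{L^2}^2\lesssim_N\nu_1\sum_{|\alpha|\le N}\|Q^\alpha w\|_{L^2}^2 .
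\]
So $w$ stays in a bounded subset of $\mathcal S$, which gives the decay.
\end{proof}

\section{A long time dispersive estimate}\label{s:disp}

We now prove Theorem~\ref{disp}. Taking adjoints exchanges $\bx$ and $\bx_0$. The map $u\mapsto\overline{u(-r,-y)}$ replaces $\omega$ by $\omega(-r,-y,\eta)$. So we may assume $0\le r_0\le r$. Put
\[
u(r)=U(r,r_0)\psi(D_y)\delta_{y_0},\qquad\text{so that}\quad G(\bx,\bx_0)=\psi(D_y)u(r,y).
\]
Fix $N=2n+4$. With $F_r$ as in Lemma~\ref{rays}, the two norms we follow are
\begin{gather*}
m(r)=\|\hat u(r)\|_{L^\infty},\\
M_R(r)=\sup_{y,\eta}R^{\frac n2}\big\la R^{-\frac12}(y-F_r(\eta))\big\ra^N|\Phi^R_\eta u(r,y)| .
\end{gather*}
Both $m(r_0)$ and $M_1(r_0)$ are $O(1)$. Let $R_j=\Lambda^j$, $r_{j+1}=r_0+R_j$ and $I_j=[r_j,r_{j+1}]$ for $j\ge0$. Then
\begin{equation}\label{scale}
r-r_0\le R_j\le\lambda(r)\qquad\text{on }I_j .
\end{equation}

\begin{lemma}\label{two}
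For $r\in I_j$ and $R=R_j$,
\begin{align}
M_R(r)&\le CM_R(r_j),\label{A}\\
m(r_{j+1})&\le m(r_j)+CM_R(r_j)\int_{I_j}\nu,\label{B}\\
M_{\Lambda R}(r)&\le C\Lambda^{-\frac12}M_R(r)+C\Lambda^{\frac N2}m(r).\label{C}
\end{align}
\end{lemma}

\begin{proof}
\emph{Proof of \eqref{A}.} By Lemma~\ref{rays} and \eqref{scale}, $F_r$ has Lipschitz constant $O(R)$. So $\la R^{-1/2}(y-F_r(\eta))\ra$ is comparable to $d_r(z)=1+\operatorname{dist}(z,\Gamma_r)$, with distance measured in $|\cdot|_R$. The flow $\Theta$ from $r_j$ to $r$ maps $\Gamma_{r_j}$ onto $\Gamma_r$. Hence
\[
d_r(z')\lesssim d_{r_j}(z)\,(1+|z'-\Theta z|_R).
\]
Expand $u(r_j)$ by \eqref{frame} and use Lemma~\ref{packet} with exponent $N+2n+1$. This gives
\[
M_R(r)\lesssim M_R(r_j)\sup_{z'}\int(1+|z'-\Theta z|_R)^{-2n-1}\,dz\lesssim M_R(r_j).
\]

\emph{Proof of \eqref{B}.} We have $\omega^we^{i\eta\cdot y}=\omega^\sharp e^{i\eta\cdot y}$, where
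\[
\omega^\sharp(r,y,\eta)=\int\check\omega(r,y-\tfrac w2,w)e^{-i\eta\cdot w}\,dw .
\]
By \eqref{w2}, $\omega^\sharp=\omega+O(\nu)$. Being a superposition of translates in $y$, it also satisfies \eqref{w3}. Along a ray from $y_0$ the equation gives
\[
\frac d{dr}\hat u(r,\eta(r))=-i\int u(r,y)e^{-i\eta(r)\cdot y}\Big(\overline{\omega^\sharp(r,y,\eta(r))}-\omega_y(r,z(r))\cdot y\Big)dy .
\]
By Taylor's formula at $y(r)$, the last factor is $\theta(r)+g(r,y)$, where $\theta(r)$ is real and
\[
|g(r,y)|\lesssim\nu(r)\big(1+R^{-1}|y-y(r)|^2\big).
\]
The real term does not change $|\hat u|$. The frequencies of $g$ are at most $\frac12R^{-1/2}$, so in its contribution we may replace $u$ by $\Phi^R_{\eta(r)}u$. Since $y(r)=F_r(\eta(r))$ and $N>n+2$, we obtain
\[
\frac d{dr}|\hat u(r,\eta(r))|\lesssim\nu(r)M_R(r).
\]
Integrate over $I_j$ and use \eqref{A}. By Lemma~\ref{rays} every frequency is reached by one of these rays, so \eqref{B} follows.

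\emph{Proof of \eqref{C}.} Let $w=(\Lambda R)^{-1/2}(y-F_r(\eta))$. If $|w|\le\Lambda^{1/2}$, use the bound
\[
(\Lambda R)^{\frac n2}|\Phi^{\Lambda R}_\eta u|\lesssim m(r),
\]
which follows from Fourier inversion. Suppose $|w|\ge\Lambda^{1/2}$. Since $\Lambda\ge4$, we have $\Phi^{\Lambda R}_\eta=\Phi^{\Lambda R}_\eta\Phi^R_\eta$, and so
\[
(\Lambda R)^{\frac n2}|\Phi^{\Lambda R}_\eta u(r,y)|\le M_R(r)\int|\check\phi(w-\Lambda^{-\frac12}w')|\,\la w'\ra^{-N}\,dw' .
\]
The region $|w'|\le\frac12\Lambda^{1/2}|w|$ contributes $O(|w|^{-N-1})$ to the integral. Its complement contributes $O(\Lambda^{\frac{n-N}2}|w|^{-N})$. Both are $O(\Lambda^{-1/2}|w|^{-N})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{disp}]
Let $\mathcal M_j=M_{R_j}(r_j)$. Sum \eqref{B}, and insert the result and \eqref{A} into \eqref{C} at $r=r_{j+1}$. This gives
\[
\mathcal M_{j+1}\le C\big(\Lambda^{-\frac12}+\Lambda^{\frac N2}\delta\big)\max_{i\le j}\mathcal M_i+C\Lambda^{\frac N2}m(r_0).
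\]
Choose $\Lambda$ and then $\delta$ so that the first coefficient is at most $\frac12$. By induction the $\mathcal M_j$ are bounded.

Let $r\in I_j$ and $R=R_j\approx\la r-r_0\ra$. By \eqref{A}, $M_R(r)\lesssim1$. The operator $R^{n/2}\int\Phi^R_\eta\,d\eta$ is a fixed nonzero multiple of the identity, if we take $\phi\ge0$. Convolution with $\check\psi$ preserves the weight in $M_R$. Therefore
\begin{equation}\label{final}
|G(\bx,\bx_0)|\lesssim\int_{\operatorname{dist}(\eta,\operatorname{supp}\psi)\le2R^{-1/2}}\big\la R^{-\frac12}(y-F_r(\eta))\big\ra^{-N}d\eta .
\end{equation}
If $R\lesssim1$, this is $O(\la\bx-\bx_0\ra^{-N})$. For large $R$ the integration takes place in $\Omega$, and there are two cases.

\textbf{Case 1:} $t\le t_0$ or $|y-y_0|\gg R$. By Lemma~\ref{rays} and \eqref{curv}, $F_r(\eta)-y_0$ has size $O(R)$ and its $t$ component is $\gtrsim R$. Hence $|y-F_r(\eta)|\gtrsim|\bx-\bx_0|\gtrsim R$. So \eqref{final} is $O(|\bx-\bx_0|^{-N/2})$. This proves \eqref{G2}, and \eqref{G1} in this case.

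\textbf{Case 2:} $|y-y_0|\lesssim R$. Fix $\tau$. By Lemma~\ref{rays} and \eqref{curv}, the derivative in $\xi'$ of the $x'$ component of $F_r$ has definite symmetric part, of size $\approx R$. On the convex slice of $\Omega$ this component is therefore injective, with Jacobian $\approx R^{n-1}$. Changing variables bounds \eqref{final} by $CR^{-(n-1)}R^{\frac{n-1}2}$. This is \eqref{G1}.
\end{proof}

The proof of Theorem~\ref{main} is now complete.

\section{Large perturbations}\label{s:large}

By \eqref{L} and Proposition~\ref{prod}, it suffices to prove Theorem~\ref{large}(a) for $L$. Spatial cutoffs require control of $u$ itself, which the next lemma provides.

\begin{lemma}\label{flat}
There is a linear map $u\mapsto u^\flat$ such that, for any $L$ as in \eqref{L},
\[
\|u^\flat\|_{\tilde X^{s+1}}+\|\nabla(u-u^\flat)\|_{\cZ\cap L^\infty\dot H^s\cap X^s}+\|L(u-u^\flat)\|_{Y^s}\lesssim\|\nabla u\|_{X^s}.
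\]
\end{lemma}

\begin{proof}
If $s+1<\frac{n-1}2$, take $u^\flat=\sum S_ku$ and use Lemma~\ref{local}(b). Otherwise $s>-1$. Put $\sigma=\frac{n-1}2-s>0$ and $c_k=2^{sk}\|S_k\nabla u\|_{X_k}$.

Split $S_ku=\sum_{j\ge k}u_{jk}$ smoothly in time frequency, with $|\tau|\approx2^j$ for $j>k$ and $|\tau|\lesssim2^k$ for $j=k$. Then $\|u_{jk}\|_{X_k}\lesssim2^{-j-sk}c_k$. Take $\vartheta\in\mathcal S(\R^n)$ with $\vartheta(0)=1$ and frequencies in $\frac12\le|\xi|\le2$. Set
\[
u^\flat=\sum_{k\le j}u^\flat_{jk},\qquad u^\flat_{jk}=u_{jk}-u_{jk}(t,0)\vartheta(2^jx).
\]
Apply \eqref{bern} to $u_{jk}$ and $\nabla_xu_{jk}$, and note that $u^\flat_{jk}(t,0)=0$. We get
\[
R^{-\frac32-s}\|u^\flat_{jk}\|_{L^2(|x|\le R)}\lesssim c_k
\begin{cases}(2^kR)^\sigma\min(1,(2^jR)^{-1}),&2^kR\le1,\\ 2^{k-j}(2^kR)^{-1-s},&2^kR\ge1.\end{cases}
\]
Sum in $j$ and use Young's inequality in $k$ and dyadic $R$. This bounds $|x|^{-\frac32-s}u^\flat$ in $L^2$.

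Next, $\nabla(u-u^\flat)=\sum_j\nabla w_j$, where $w_j=g_j(t)\vartheta(2^jx)$ and $g_j=\sum_{k\le j}u_{jk}(\cdot,0)$. By \eqref{bern},
\[
2^{(1-\sigma)j}\|g_j\|_{L^2}\lesssim\tilde c_j:=\sum_{k\le j}2^{\sigma(k-j)}c_k,\qquad\|\tilde c\|_{\ell^2}\lesssim\|\nabla u\|_{X^s}.
\]
The function $g_j$ has frequencies $O(2^j)$. By scaling and Bernstein's inequality in $t$,
\[
\|\nabla w_j\|_{\cZ\cap L^\infty\dot H^s\cap X^s}+\|\nabla^2w_j\|_{Y^s}\lesssim\tilde c_j .
\]
These bounds are square summable, because $w_j$ has spatial frequency $\approx2^j$. The estimate for $L(u-u^\flat)$ now follows from \eqref{com} and $|L_{(k)}w|\lesssim|\nabla^2w|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{large}]
Let $L_\infty$ have coefficients $\sum_{|j|>J}\chi_jh$, with $J$ so large that Theorem~\ref{main} applies to it. Put $\zeta=\sum_{|j|\le J+2}\chi_j$. Then $L=L_\infty$ near the support of $1-\zeta$.

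Write $\zeta=\sum_m\zeta_m(t,x)$, using a lattice partition of unity on space-time cubes of small side $d$. Let $L_m$ agree with $L$ near the $m$th cube, with coefficients cut off to their value at the center outside the doubled cube. By uniform hyperbolicity, a bounded change of variables $x\mapsto A_m(x-tV_m)+x_m$ turns the frozen operator into $\Box$. Choose $x_m$ to place the doubled cube at distance $\approx d$ from the new time axis. Then $L_m$ satisfies \eqref{ha} with $\e=O(d)$, so Theorem~\ref{main} applies to it for small $d$. The change of variables preserves $\cZ$, $\cN$ and $\dot H^s$ up to constants. Thus, for solutions with zero Cauchy data at some time,
\begin{equation}\label{Lm}
\|\nabla w\|_{\cZ\cap L^\infty\dot H^s}\lesssim\|L_mw\|_{\cN+L^1\dot H^s}.
\end{equation}
The time intervals $\mathcal I_m$ of the cubes have bounded overlap, and $p_2'\le2\le p_1$. Hence
\begin{equation}\label{sum}
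\sum_m\|1_{\mathcal I_m}f\|_{\cN}^2\lesssim\|f\|_{\cN}^2,\qquad\Big\|\sum_m1_{\mathcal I_m}v_m\Big\|_{\cZ}^2\lesssim\sum_m\|v_m\|_{\cZ}^2 .
\end{equation}

By Lemmas~\ref{local} and~\ref{flat}, $\|\nabla u\|_{X^s}$ controls $u^\flat$ and $\nabla u^\flat$ in $L^2H^s$ near the support of $\zeta$. It therefore controls $u^\flat$ in $L^\infty H^s$ there, $[L,\zeta]u^\flat$ in $Y^s$, and the sequence $[L,\zeta_m]u^\flat$ in $\ell^2L^1\dot H^s$. Now
\begin{align*}
L_\infty((1-\zeta)u^\flat)&=(1-\zeta)Lu^\flat-[L,\zeta]u^\flat,\\
L_m(\zeta_mu^\flat)&=\zeta_mLu^\flat+[L,\zeta_m]u^\flat .
\end{align*}
The cutoffs act on $Lu^\flat\in\cN+Y^s$ by Proposition~\ref{prod} and Lemma~\ref{local}(a). Apply Theorem~\ref{main} to the first equation and \eqref{Lm} to the second, and sum by \eqref{sum}. With Lemma~\ref{flat} this proves \eqref{cond}.

Given $f\in\cN$, solve $L_\infty u_\infty=f$ with zero data at $t=0$. Solve $L_mu_m=1_{\mathcal I_m}f$ with zero data at the start of $\mathcal I_m$. Set
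\[
Kf=(1-\zeta)u_\infty^\flat+\sum_m\zeta_mu_m .
\]
Then
\[
LKf-f=(1-\zeta)L_\infty(u_\infty^\flat-u_\infty)-[L,\zeta]u_\infty^\flat+\sum_m[L,\zeta_m]u_m .
\]
By \eqref{Lm} and integration in time, $\|1_{\mathcal I_m}f\|_{\cN}$ controls $u_m$ and $\nabla u_m$ in $L^\infty(\mathcal I_m;\dot H^s)$. So \eqref{sum} and Lemmas~\ref{local} and~\ref{flat} give all of \eqref{par} except the $\cZ$ bound. That bound follows from \eqref{cond}.

For (b), let $Pu=f+g$ with $f\in\cN$ and $g\in Y^s$. By \eqref{par}, $P(u-Kf)\in Y^s$. The hypothesis bounds $\nabla(u-Kf)$ in $L^\infty\dot H^s\cap X^s$, and \eqref{par} and \eqref{cond} then give \eqref{est}.
\end{proof}

\end{document}
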